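\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\vol}{vol}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
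\newcommand{\bK}{\mathbf{K}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\tk}{\widetilde{\kappa}}

\title{The inertial Jacquet--Langlands correspondence by descent of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dotto's theorem that the Jacquet--Langlands correspondence preserves endo-classes and suitably normalized level zero parts. The proof uses only complex representations and handles all discrete series at once. It rests on an averaging identity, which writes the trace of a root of unity on the isotypic space of a simple character as an integral of the Harish-Chandra character over a centralizer.
\end{abstract}

\tableofcontents

\section{Introduction.}

The theory of types, due to Bushnell and Kutzko for~$\GL_n$ and to Broussous, S\'echerre and Stevens for its inner forms, labels discrete series representations by data that make sense for all inner forms at once. One would like to know what the Jacquet--Langlands correspondence does to these labels. Up to unramified twist, the answer was found by Dotto~\cite{Dotto}. The aim of this paper is to prove his result by a more direct route.

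\paragraph{}
Let~$F$ be a non-archimedean local field of any characteristic, with residue characteristic~$p$. Let~$D$ be a central division algebra of reduced degree~$d$ over~$F$, and put $G = \GL_m(D)$ and $H = \GL_n(F)$, where $n = md$. The Jacquet--Langlands correspondence~$\JL$ is a bijection from the discrete series (the essentially square-integrable irreducible representations) of~$G$ to that of~$H$. It induces a bijection between the inertial classes that meet the discrete series, which are called \emph{simple}.

A simple inertial class~$\fs$ is determined by two invariants. One is an endo-class $\Theta = \cl(\fs)$ of simple characters. The other is its \emph{level zero part} $\Lambda(\fs, \Theta_E, \kappa)$, a Galois orbit of multiplicative characters of a finite field. It depends on a lift~$\Theta_E$ of~$\Theta$ to the unramified extension~$E$ of~$F$ whose degree is the residue degree of~$\Theta$, and on a maximal $\beta$-extension~$\kappa$. The definitions are recalled in sections~\ref{sec:types} and~\ref{sec:invariants}. Let~$\fs_G$ be a simple inertial class of~$G$ and let $\fs_H = \JL(\fs_G)$. We prove the two main theorems of~\cite{Dotto}, the first of which was conjectured in~\cite{BSS}.

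\begin{thmintro}(Theorem~\ref{thm:endo}.)\label{A}
The classes~$\fs_G$ and~$\fs_H$ have the same endo-class.
\end{thmintro}

\begin{thmintro}(Theorem~\ref{thm:levelzero}.)\label{B}
Call this endo-class~$\Theta$. Let~$\kappa_G, \kappa_H$ be the $p$-primary maximal $\beta$-extensions of endo-class~$\Theta$ in the two groups, and let~$\epsilon^1_G, \epsilon^1_H$ be the symplectic sign characters. For every lift~$\Theta_E$ of~$\Theta$ we have
\[
\Lambda(\fs_G, \Theta_E, \epsilon^1_G\kappa_G) = \Lambda(\fs_H, \Theta_E, \epsilon^1_H\kappa_H).
\]
\end{thmintro}

\paragraph{}
Earlier work had settled the case of level zero~\cite{SiZweak} and the essentially tame case~\cite{BHJL, SSJL}. The only general proof known to us is the one in~\cite{Dotto}, which builds on~\cite{BHJL} and~\cite{SSJL}. It begins with a formula for certain values of a supercuspidal character, and extracts information from it by means of a linear independence theorem for supercuspidal characters and two theorems on character sums over finite fields. The remaining discrete series are then reached through congruences modulo auxiliary primes~$\ell$. This step needs the theory of $\ell$-modular types and blocks, and the theorem of M\'inguez and S\'echerre~\cite{MScong} that~$\JL$ respects congruences. It also enters the proof of theorem~\ref{A}, which is obtained there by linking a given representation to a supercuspidal one.

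We use none of these tools. Instead of computing character values from types, we compute types from character values. Let~$\theta$ be a maximal simple character of a group $H^1_\theta \subset G$, and let~$\zeta$ be a root of unity of order prime to~$p$ which normalizes~$\theta$ and generates a field~$K$. For \emph{every} irreducible representation~$\pi$ of~$G$, with $\theta$-isotypic subspace~$\pi^\theta$, a counting argument in finite $p$-groups gives
\begin{equation}\label{eq:intro}
\tr(\zeta \mid \pi^\theta) = \int_{H^1_\theta \cap Z_G(K)} \tr\pi(\zeta u)\, \overline{\theta(u)}\, du.
\end{equation}
For suitable~$K$ the left hand side detects both invariants. If~$K$ splits~$D$, then the centralizers of~$K$ in~$G$ and~$H$ are isomorphic, and the integrals for~$\pi$ and~$\JL(\pi)$ agree up to sign. We arrive at this situation by replacing~$m$ with a multiple. This proves theorem~\ref{A}, and it proves theorem~\ref{B} up to a twist that does not depend on~$\fs_G$. One more application of~(\ref{eq:intro}), to a single representation, shows that the twist is trivial.

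\paragraph{}
Several ideas are borrowed. Comparing characters at elements~$\zeta u$ is the method of Bushnell and Henniart~\cite{BHJL}, and in level zero~(\ref{eq:intro}) amounts to the familiar character formula at very regular elements, as used in~\cite{SiZweak}. Lemma~\ref{lem:average} is a version with measures of a standard fact on coprime actions, compare~\cite[2.6]{BHeff}. Raising the rank to split the centralizer is Dotto's device. Raising the rank to study level zero parts goes back to S\'echerre and Stevens~\cite[Section~8]{SSJL}, and the last proof in~\cite{Dotto} also ends by removing a uniform twist. Our contribution is to apply~(\ref{eq:intro}) to arbitrary discrete series, and to observe that in higher rank the character sums are controlled by an elementary lemma.

\paragraph{}
Like~\cite{Dotto}, we take the existence of~$\JL$ for granted. We also use the local integrability of characters, which~\cite{Dotto} does not need. The main results we quote are stated below with labels (J), (T) and~(K), and none of them is due to~\cite{Dotto}. Some of our references allow general coefficient fields, but we only quote their complex case.

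\subsection{Notation and conventions.}
Representations are smooth and complex. Residue fields are written in boldface. For a local field~$L$, we identify the group~$\mu_L$ of roots of unity of order prime to~$p$ with the multiplicative group of the residue field, and we write~$U^1_L$ for the principal units. Integrals over compact groups are taken for the Haar measure of total mass one, unless we say otherwise. If~$\zeta$ has order prime to~$p$ and acts on a pro-$p$ group~$U$, we write~$U^\zeta$ for its fixed points. Recall that $U^\zeta \to (U/U')^\zeta$ is surjective for every $\zeta$-stable open normal subgroup~$U'$.

A simple inertial class of~$G$ has inertial cuspidal support $\rho^{\otimes r}$, where~$\rho$ is a supercuspidal representation of~$\GL_{m/r}(D)$. We write $\fs = [\rho, r]$, and for $a \geq 1$ we let $\fs^{(a)} = [\rho, ar]$, a simple inertial class of $G^{(a)} = \GL_{am}(D)$. By definition, $\cl(\fs)$ is the endo-class of the maximal simple characters contained in~$\rho$. Its degree divides~$n/r$, and $\cl(\fs^{(a)}) = \cl(\fs)$.

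An element of a central simple algebra is regular semisimple if its reduced characteristic polynomial is separable, and it is moreover elliptic if this polynomial is irreducible. We need three classical facts.
\begin{enumerate}
\item[(J1)] The character of an irreducible representation~$\pi$ of~$G$ is given by a locally integrable class function~$\tr\pi$, locally constant on the regular semisimple set~\cite{HCadm, Lemaire}. We set it equal to zero on the complement, which has measure zero.
\item[(J2)] If~$\pi$ is a discrete series representation of~$G$, then $(-1)^m\tr\pi(g) = (-1)^n\tr\JL(\pi)(h)$ whenever $g \in G$ and~$h \in H$ are regular semisimple with the same reduced characteristic polynomial~\cite{DKV, Ba02}.
\item[(J3)] If $\JL[\rho, 1] = [\sigma, s]$, then $\JL[\rho, r] = [\sigma, rs]$ for all $r \geq 1$ (see~\cite[B.2]{DKV}, \cite[Section~2]{Tadic} and~\cite{Ba07}). Hence $\JL(\fs^{(a)}) = \JL(\fs)^{(a)}$ for every simple inertial class~$\fs$.
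\end{enumerate}

\section{Maximal simple characters.}\label{sec:types}

This section fixes notation for standard objects, for which we refer to~\cite{BK, SecI, SecII, SecIII, BSS}. Let~$\Theta$ be an endo-class over~$F$. Choose a potential simple character representing it, that is, a field $P = F[\beta]$ together with a family of simple characters, one for each realization of~$\beta$ in a central simple algebra, all of which are transfers of each other. Write $\delta = [P:F]$ and $e = e(P/F)$. Let~$E$ be the maximal unramified extension of~$F$ in~$P$, with residue field~$\be$. Level zero is included: then $P = F$ and the simple characters are trivial.

\paragraph{Realizations.}
Let $A = M_m(D)$, and assume that~$\delta$ divides~$n$. Let~$K^+/P$ be unramified of degree~$n/\delta$, and let~$K$ be the maximal unramified extension of~$F$ in~$K^+$, with residue field~$\bk$. These fields depend on~$n$ but not on~$D$. Embed~$K^+$ in~$A$ as a maximal subfield. The commutant~$B$ of~$P$ is isomorphic to~$M_{m'}(D')$, where~$D'$ is a central division algebra over~$P$ of reduced degree~$d'$ and $m'd' = n/\delta$. Let~$\fB$ be a maximal order of~$B$ containing the integers of~$K^+$, and let~$\fA$ be the unique hereditary order of~$A$ which is normalized by~$P^\times$ and satisfies $\fA \cap B = \fB$. It is normalized by $(K^+)^\times \subset P^\times\fB^\times$.

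Our family contains a maximal simple character~$\theta$ attached to~$[\fA, \beta]$. Up to conjugacy in~$G$, the embedding of~$P$, the order~$\fA$ and the character~$\theta$ do not depend on the choices made in the previous paragraph. There are compact open subgroups $H^1_\theta \subset J^1_\theta \subset J_\theta = \fB^\times J^1_\theta$, of which the first two are pro-$p$. The character~$\theta$ is defined on~$H^1_\theta$ and normalized by~$J_\theta$. An $\be$-linear identification of the reduction of~$\fB$ with~$M_{m'}(\bd')$ gives
\[
J_\theta/J^1_\theta \cong \GL_{m'}(\bd'),
\]
and the subgroup $\mu_K = \bk^\times$ of~$J_\theta$ maps isomorphically onto an elliptic maximal torus of this group.

\begin{defn}
An element $\zeta \in \mu_K$ is \emph{regular} if $F[\zeta] = K$.
\end{defn}

A regular element has irreducible characteristic polynomial in~$\GL_{m'}(\bd')$, and its centralizer in~$G$ is $G_K = A_K^\times$, where~$A_K$ is the commutant of~$K$ in~$A$. The algebra~$A_K$ has reduced degree~$e$ over~$K$ and is Brauer equivalent to $D \otimes_F K$. The field $K[\beta] = K^+$ is a maximal subfield of~$A_K$, totally ramified over~$K$.

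\paragraph{Interior lifts.}
The following is proved in~\cite[Sections~7 and~9]{BHlift} for split algebras (see also~\cite[2.3]{BHeff}). Interior lifting is extended to all algebras, and shown to commute with transfer, in~\cite[Sections~5 and~6]{BSS}.
\begin{enumerate}
\item[(T1)] Let~$L$ be~$E$ or~$K$, with commutant~$A_L$. The restriction~$\theta_L$ of~$\theta$ to $H^1_{\theta_L} = H^1_\theta \cap A_L$ is a simple character over~$L$, attached to $[\fA \cap A_L, \beta]$. The $L$-lifts of~$\Theta$ are indexed by the simple factors of $L \otimes_F P$, and~$\cl(\theta_L)$ is the lift indexed by~$L[\beta]$. In particular, it does not depend on~$A$.
\end{enumerate}
So choosing a lift~$\Theta_E$ as in theorem~\ref{B} is the same as choosing an identification of the abstract unramified extension with the subfield~$E$ of~$P$, namely the one for which $\cl(\theta_E) = \Theta_E$. We make this identification once and for all, and drop~$\Theta_E$ from the notation. We also need two facts about the character~$\theta_K$. It is maximal, since~$K[\beta]$ is a maximal subfield of~$A_K$.
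\begin{enumerate}
\item[(T2)] Endo-equivalent maximal simple characters of the split group~$\GL_e(K)$ are conjugate~\cite[Section~2]{BHeff}.
\item[(T3)] Put $\bJ = (K^+)^\times J^1_{\theta_K}$, so that $\bJ/J^1_{\theta_K} \cong (K^+)^\times/U^1_{K^+}$. The irreducible representations of~$G_K$ containing~$\theta_K$ are supercuspidal. They are the compact inductions of the extensions to~$\bJ$ of the Heisenberg representation of~$\theta_K$, and such extensions exist (\cite[Chapter~6]{BK}, \cite[Section~5]{SecIII}).
\end{enumerate}

\paragraph{$\beta$-extensions.}
The \emph{Heisenberg representation}~$\eta$ of~$\theta$ is the only irreducible representation of~$J^1_\theta$ containing~$\theta$. Its dimension is a power of~$p$. Its character equals $(\dim\eta)\theta$ on~$H^1_\theta$ and vanishes elsewhere. A \emph{$\beta$-extension} is an extension of~$\eta$ to~$J_\theta$ that is intertwined by~$B^\times$. The characters~$\xi$ of~$\be^\times$ permute the $\beta$-extensions simply transitively, by $\xi\kappa = (\xi \circ \Nrd_B) \otimes \kappa$. On~$\mu_K$, the character $\xi \circ \Nrd_B$ equals $\xi \circ N_{\bk/\be}$.

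The prime-to-$p$ part of~$\det\kappa$ is a character of~$\GL_{m'}(\bd')$ which factors through the determinant. It is invariant under~$\Gal(\bd'/\be)$, because the normalizer of~$\fB$ in~$B^\times$ normalizes~$\kappa$. So it has the form $\xi \circ \Nrd_B$. Since~$\dim\kappa$ is a power of~$p$, it follows as in~\cite{Dotto} that exactly one $\beta$-extension has determinant of $p$-power order. This is the \emph{$p$-primary} $\beta$-extension~$\kappa_G$.

\paragraph{Symplectic signs.}
The quotient $V = J^1_\theta/H^1_\theta$ is a symplectic $\mathbf{F}_p[\mu_K]$-module for the pairing $(x, y) \mapsto \theta[x,y]$. Such a module has a sign $\epsilon^0$ and a character $\epsilon^1 : \mu_K \to \{\pm 1\}$ with the following property (\cite[Section~8]{BF}, \cite[Section~3 and Lemma~10]{BHIII}).
\begin{enumerate}
\item[(T4)] Let~$\widetilde{\eta}$ be the extension of~$\eta$ to $\mu_K \ltimes J^1_\theta$ whose determinant is trivial on~$\mu_K$. If $\zeta \in \mu_K$ and $V^\zeta = V^{\mu_K}$, then $\tr\widetilde{\eta}(\zeta) = \epsilon^0\epsilon^1(\zeta)\,|V^{\mu_K}|^{1/2}$.
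\end{enumerate}
The character~$\epsilon^1$ factors through~$N_{\bk/\be}$, and the resulting character of~$\be^\times$ is the \emph{symplectic sign character}~$\epsilon^1_G$. We put $\tk_G = \epsilon^1_G\kappa_G$. The next lemma is all we will use about this normalization.

\begin{lemma}\label{lem:constant}
The character of~$\tk_G$ is a nonzero constant on the regular elements of~$\mu_K$.
\end{lemma}
\begin{proof}
If~$\zeta$ is regular, then~$V^\zeta$ is the image of $(J^1_\theta)^\zeta = J^1_\theta \cap A_K$, so $V^\zeta = V^{\mu_K}$. The determinant of~$\kappa_G$ is trivial on~$\mu_K$, so~$\kappa_G$ restricts to~$\widetilde{\eta}$. By~(T4) we have $\tr\tk_G(\zeta) = \epsilon^0|V^{\mu_K}|^{1/2}$.
\end{proof}

\section{Level zero parts of simple inertial classes.}\label{sec:invariants}

\subsection{Finite general linear groups.}
We identify a multiplicative character of a finite extension of~$\be$ with its inflations through norm maps. An \emph{orbit} of such characters means an orbit under $\chi \mapsto \chi^{|\be|}$. Green~\cite{Green} attaches to each cuspidal irreducible representation of~$\GL_u(\bd')$ a set of~$u$ characters of the degree~$u$ extension of~$\bd'$, conjugate over~$\bd'$, which we call its \emph{parameters}. Twisting the representation by a character of the determinant multiplies the parameters by that character. We recall the following from~\cite{Green} and~\cite[7.6.2]{DL}; see also~\cite{SiZ}.
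\begin{enumerate}
\item[(K0)] On the regular elements of~$\bk^\times$, the character of an irreducible representation of~$\GL_{m'}(\bd')$ is a linear combination of those characters of~$\bk^\times$ that are parameters of members of its cuspidal support. For the generalized Steinberg representation with cuspidal support~$\sigma^{\otimes r}$, it is~$(-1)^{m'-1}$ times the sum of the parameters of~$\sigma$.
\end{enumerate}

\subsection{The functor~$\bK$.}
A $\beta$-extension~$\kappa$ defines an exact functor $\bK_\kappa(\pi) = \Hom_{J^1_\theta}(\kappa, \pi)$ from representations of~$G$ to representations of~$\GL_{m'}(\bd')$. It is insensitive to unramified twists. Evaluation gives an isomorphism of representations of~$J_\theta$
\begin{equation}\label{eq:isotypic}
\kappa \otimes \bK_\kappa(\pi) \cong \pi^\theta.
\end{equation}
We quote (K1)--(K3) from~\cite[Section~5]{MStypes}, together with~\cite[Theorem~5.6]{SSblocks} for~(K3), and we quote~(K4) from~\cite[Sections~5 and~6]{ScZ}.
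\begin{enumerate}
\item[(K1)] If~$\pi$ is an irreducible representation in a simple inertial class~$\fs$, then $\bK_\kappa(\pi) \neq 0$ if and only if $\cl(\fs) = \Theta$.
\item[(K2)] If~$\rho$ is supercuspidal of endo-class~$\Theta$, then~$\bK_\kappa(\rho)$ is the sum of a $\Gal(\bd'/\be)$-orbit of cuspidal irreducible representations. Every such orbit arises from some~$\rho$.
\item[(K3)] Assume that~$r$ divides~$m$ and~$\delta$ divides~$n/r$. Then~$\kappa$ determines a $\beta$-extension~$\kappa_0$ in~$\GL_{m/r}(D)$, said to be \emph{compatible} with~$\kappa$, such that
\[
\bK_\kappa(\pi_1 \times \cdots \times \pi_r) \cong \bK_{\kappa_0}(\pi_1) \times \cdots \times \bK_{\kappa_0}(\pi_r)
\]
for all irreducible representations~$\pi_i$ of~$\GL_{m/r}(D)$. Here~$\times$ denotes parabolic induction. The field~$P$ is embedded diagonally and~$\kappa_0$ lies over the simple character in our family, so the identifications of the finite groups are $\be$-linear.
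\item[(K4)] If $D = F$ and~$\pi$ is a discrete series representation in the class~$[\rho, r]$, of endo-class~$\Theta$, then~$\bK_\kappa(\pi)$ is the generalized Steinberg representation with cuspidal support~$\bK_{\kappa_0}(\rho)^{\otimes r}$.
\end{enumerate}

\begin{defn}
Let $\fs = [\rho, r]$ have endo-class~$\Theta$, and let~$\kappa_0$ be compatible with~$\kappa$. The \emph{level zero part} $\Lambda(\fs, \kappa)$ is the set of parameters of the irreducible constituents of~$\bK_{\kappa_0}(\rho)$.
\end{defn}

By~(K2) this is a single orbit, and it consists of characters of~$\bk^\times$. It is the invariant $\Lambda(\fs, \Theta_E, \kappa)$ of~\cite[Section~3]{Dotto}, computed with the simple characters of our family (see also remark~\ref{rk:choices}).

\begin{lemma}\label{lem:Lambda}
Let~$\fs$ be a simple inertial class of endo-class~$\Theta$, and let~$\pi \in \fs$ be irreducible.
\begin{enumerate}
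\item We have $\Lambda(\fs, \xi\kappa) = \xi^{-1}\Lambda(\fs, \kappa)$ for every character~$\xi$ of~$\be^\times$.
\item If~$\kappa$ is compatible with a $\beta$-extension~$\kappa'$ in~$G^{(a)}$, then $\Lambda(\fs^{(a)}, \kappa') = \Lambda(\fs, \kappa)$.
\item There are constants~$c_\chi$ such that, for all regular $\zeta \in \mu_K$,
\[
\tr(\zeta \mid \bK_\kappa(\pi)) = \sum_{\chi \in \Lambda(\fs, \kappa)} c_\chi\,\chi(\zeta).
\]
If $D = F$ and~$\pi$ is in the discrete series, we can take every~$c_\chi$ to be~$(-1)^{n/\delta - 1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The representation~$\pi$ is a subquotient of a product of~$r$ unramified twists of~$\rho$. By exactness and~(K3), the cuspidal support of every constituent of~$\bK_\kappa(\pi)$ has all its parameters in~$\Lambda(\fs, \kappa)$. This property characterizes the orbit~$\Lambda(\fs, \kappa)$, because $\bK_\kappa(\pi) \neq 0$ by~(K1). Part~1 follows since $\bK_{\xi\kappa} = \xi^{-1}\bK_\kappa$. Part~2 follows from the isomorphism $\bK_{\kappa'}(\pi^{\times a}) \cong \bK_\kappa(\pi)^{\times a}$, as the subquotients of~$\pi^{\times a}$ lie in~$\fs^{(a)}$. Part~3 follows from~(K0) and~(K4).
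\end{proof}

\section{The Jacquet--Langlands correspondence on inertial classes.}

\subsection{A descent formula.}

\begin{lemma}\label{lem:average}
Let~$U$ be a pro-$p$ open subgroup of~$G$, normalized by an element~$\zeta$ of finite order prime to~$p$. Let~$\Phi$ be an integrable Borel function on~$\zeta U$ which is invariant under conjugation by~$U$. Then $u \mapsto \Phi(\zeta u)$ is integrable on~$U^\zeta$, and
\[
\int_U \Phi(\zeta h)\,dh = \int_{U^\zeta}\Phi(\zeta u)\,du.
\]
\end{lemma}
\begin{proof}
It is enough to show that the map
\[
U \times U^\zeta \to \zeta U, \qquad (x, u) \mapsto x\zeta u x^{-1}
\]
sends Haar measure to Haar measure. This can be checked modulo each $\zeta$-stable open normal subgroup~$U'$ of~$U$. Since~$U^\zeta$ surjects onto~$(U/U')^\zeta$, we are reduced to the same statement for a finite $p$-group~$U$.

Suppose that $x\zeta u x^{-1} = y\zeta v y^{-1}$ with $u, v \in U^\zeta$. Taking prime-to-$p$ parts gives $x\zeta x^{-1} = y\zeta y^{-1}$. Hence $y = xz$ for some $z \in U^\zeta$, and then $v = z^{-1}uz$. Conversely, every~$z \in U^\zeta$ gives a solution. So each nonempty fibre has exactly~$|U^\zeta|$ elements. The source has $|U| \cdot |U^\zeta|$ elements and the target has~$|U|$, so no fibre is empty.
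\end{proof}

For an irreducible representation~$\pi$ of~$G$ and $\zeta \in \mu_K$, we write
\[
t(\pi, \zeta) = \tr(\zeta \mid \bK_{\tk_G}(\pi)).
\]

\begin{pp}\label{pp:descent}
There is a constant $c_G \neq 0$ such that, for all irreducible~$\pi$ and all regular $\zeta \in \mu_K$,
\[
c_G\, t(\pi, \zeta) = \int_{H^1_{\theta_K}} \tr\pi(\zeta u)\,\overline{\theta_K(u)}\,du.
\]
The integral converges absolutely.
\end{pp}
\begin{proof}
Let~$c_G$ be the constant of lemma~\ref{lem:constant}. By~(\ref{eq:isotypic}), the left hand side is $\tr(\zeta \mid \pi^\theta)$. The projector onto~$\pi^\theta$ is $\int_{H^1_\theta}\overline{\theta(h)}\pi(h)\,dh$, so~(J1) gives
\[
\tr(\zeta \mid \pi^\theta) = \int_{H^1_\theta}\tr\pi(\zeta h)\,\overline{\theta(h)}\,dh.
\]
Since~$\zeta$ normalizes~$\theta$, the function $\zeta h \mapsto \tr\pi(\zeta h)\overline{\theta(h)}$ is invariant under conjugation by~$H^1_\theta$. Now apply lemma~\ref{lem:average} to $U = H^1_\theta$, noting that $U^\zeta = H^1_{\theta_K}$.
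\end{proof}

We apply the constructions of section~\ref{sec:types} to both~$G$ and~$H$, with the same fields~$P$ and~$K$. Write~$\vartheta$ and~$\vartheta'$ for the resulting interior lifts to~$G_K$ and to $H_K \cong \GL_e(K)$. They are endo-equivalent by~(T1). For~$u$ in~$G_K$ or~$H_K$, let~$q_u \in K[X]$ be its reduced characteristic polynomial over~$K$.

\begin{defn}
We say that~$\vartheta$ and~$\vartheta'$ \emph{match} if there is a constant $c \neq 0$ such that
\[
\int_{H^1_\vartheta}\phi(q_u)\,\overline{\vartheta(u)}\,du = c\int_{H^1_{\vartheta'}}\phi(q_u)\,\overline{\vartheta'(u)}\,du
\]
for every Borel function~$\phi$ on monic polynomials of degree~$e$ for which both integrals converge absolutely.
\end{defn}

\begin{cor}\label{cor:compare}
\leavevmode
\begin{enumerate}
\item If~$K$ splits~$D$, then~$\vartheta$ and~$\vartheta'$ match.
\item If~$\vartheta$ and~$\vartheta'$ match, there is a constant $C \neq 0$ such that
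\[
t(\pi, \zeta) = C\, t(\JL(\pi), \zeta)
\]
for all discrete series representations~$\pi$ of~$G$ and all regular $\zeta \in \mu_K$.
\end{enumerate}
\end{cor}
\begin{proof}
If~$K$ splits~$D$, then both commutants of~$K$ are isomorphic to~$M_e(K)$. By~(T2) we can choose a $K$-algebra isomorphism between them which carries~$\vartheta$ to~$\vartheta'$. It preserves~$q_u$, and this proves part~1.

For~$u$ in~$G_K$ or~$H_K$, the reduced characteristic polynomial of~$\zeta u$ over~$F$ is the norm from~$K[X]$ to~$F[X]$ of~$q_{\zeta u}$, so it depends only on~$\zeta$ and~$q_u$. By~(J2) there is therefore a single function~$\phi$ with $\tr\JL(\pi)(\zeta u) = \phi(q_u)$ on~$H_K$ and $\tr\pi(\zeta u) = (-1)^{n-m}\phi(q_u)$ on~$G_K$. Part~2 now follows from proposition~\ref{pp:descent}, with $C = (-1)^{n-m}c\,c_H/c_G$.
\end{proof}

\subsection{Invariance of the endo-class.}
Corollary~\ref{cor:compare} only involves regular elements. The next lemma shows that there are enough of them.

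\begin{lemma}\label{lem:regular}
\leavevmode
\begin{enumerate}
\item A character of~$\bk^\times$ which is constant on the regular elements is trivial.
\item Let~$\bk_a/\bk$ have degree $a \geq 2$. Then every element of~$\bk^\times$ is the norm of an element of~$\bk_a$ that lies in no proper subfield of~$\bk_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let~$g$ generate the multiplicative group of a field with~$Q$ elements, and let $1 \leq j < \sqrt{Q} + 1$. The order of~$g^j$ is at least $(Q-1)/j > \sqrt{Q} - 1$. A proper subfield has at most~$\sqrt{Q}$ elements, so it does not contain~$g^j$.

For part~1, take the field to be~$\bk$. Then~$g$ and~$g^2$ are regular, so the character has the same value at both and is trivial at~$g$. For part~2, take the field to be~$\bk_a$. The norm of~$g$ generates~$\bk^\times$, and we can let~$j$ run from~$1$ to $|\bk| - 1 < \sqrt{Q}$.
\end{proof}

From now on we fix $a = 2d$. The field playing the role of~$K$ for the groups~$G^{(a)}$ and~$H^{(a)}$ is the unramified extension~$K_a$ of~$K$ of degree~$a$. It splits~$D$, because~$d$ divides~$[K_a:F]$. Write $N : \bk_a^\times \to \bk^\times$ for the norm.

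The $\beta$-extension in~$G$ compatible with~$\tk_{G^{(a)}}$ has the form $\omega_G^{-1}\tk_G$, for a character~$\omega_G$ of~$\be^\times$. By lemma~\ref{lem:Lambda}, every simple inertial class~$\fs$ of~$G$ with endo-class~$\Theta$ satisfies
\begin{equation}\label{eq:raise}
\Lambda(\fs^{(a)}, \tk_{G^{(a)}}) = \omega_G\,\Lambda(\fs, \tk_G).
\end{equation}
We define~$\omega_H$ in the same way. Neither character depends on~$\fs$.

\begin{thm}\label{thm:endo}
If $\fs_H = \JL(\fs_G)$, then $\cl(\fs_G) = \cl(\fs_H)$.
\end{thm}
\begin{proof}
Take $\Theta = \cl(\fs_H)$, and put $\Lambda_H = \Lambda(\fs_H, \tk_H)$. Let~$\Pi$ be a discrete series representation in~$\fs_G^{(a)}$. By~(J3), its transfer lies in~$\fs_H^{(a)}$. Since~$K_a$ splits~$D$, both parts of corollary~\ref{cor:compare} apply to~$G^{(a)}$ and~$H^{(a)}$. Computing $t(\JL(\Pi), \zeta)$ by part~3 of lemma~\ref{lem:Lambda} and by~(\ref{eq:raise}), we find a constant $C' \neq 0$ such that
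\begin{equation}\label{eq:key}
t(\Pi, \zeta) = C'\sum_{\chi \in \omega_H\Lambda_H}\chi(N\zeta) \qquad \text{for all regular } \zeta \in \mu_{K_a}.
\end{equation}
By part~2 of lemma~\ref{lem:regular} there is a regular~$\zeta$ with $N\zeta = 1$, and there the right hand side is nonzero. So $\bK_{\tk_{G^{(a)}}}(\Pi) \neq 0$, and~(K1) shows that $\cl(\fs_G) = \cl(\fs_G^{(a)}) = \Theta$.
\end{proof}

\subsection{Invariance of the level zero part.}
Theorem~\ref{thm:endo} holds over every local field. Applying it over~$K$ removes the hypothesis from corollary~\ref{cor:compare}.

\begin{lemma}\label{lem:match}
The characters~$\vartheta$ and~$\vartheta'$ always match.
\end{lemma}
\begin{proof}
Let~$\tau$ be an irreducible representation of~$G_K$ containing~$\vartheta$. By~(T3) it is compactly induced from a representation~$\lambda$ of~$\bJ$ extending the Heisenberg representation of~$\vartheta$. Extend~$\tr\lambda$ by zero to a function~$f$ on~$G_K$, which is a sum of matrix coefficients of~$\tau$. Extend~$\vartheta$ by zero as well.

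Call~$u$ pro-unipotent if $u^{p^i} \to 1$ as $i \to \infty$. The discrete group $\bJ/J^1_\vartheta \cong \mathbf{Z} \times \bk^\times$ has no element of order~$p$, so the pro-unipotent elements of~$\bJ$ are those of~$J^1_\vartheta$. The character of the Heisenberg representation is $(\dim\lambda)\vartheta$. It follows that $(\dim\lambda)\vartheta$ is the product of~$f$ with the characteristic function of the pro-unipotent set, and this set is stable under conjugation.

The orbital integrals of~$f$ at a regular semisimple element~$y$ are well known. If~$y$ is not elliptic they vanish, since~$f$ is a cusp form (the Selberg principle~\cite{HC}). If~$y$ is elliptic, the formula for a compactly induced character (\cite[Appendix]{BHlift}, \cite[1.2]{BHJL}) says that
\[
\int_{G_K/K^\times} f(x^{-1}yx)\,dx = \vol(\bJ/K^\times)\tr\tau(y).
\]
So the Weyl integration formula gives a constant $b > 0$, independent of~$\phi$, such that
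\begin{equation}\label{eq:Weyl}
\int_{H^1_\vartheta}\phi(q_u)\,\overline{\vartheta(u)}\,du = b\sum_M\frac{1}{|\Aut(M/K)|}\int_{U^1_M}|\Delta(y)|\,\phi(q_y)\,\overline{\tr\tau(y)}\,dy.
\end{equation}
Here~$M$ runs over the isomorphism classes of separable field extensions of~$K$ of degree~$e$, each embedded in~$A_K$, and~$\Delta$ is the Weyl discriminant, which depends only on~$q_y$. The measure~$dy$ is the Haar measure on~$M^\times$ for which $M^\times/K^\times$ has volume one, relative to a fixed Haar measure on~$K^\times$.

By theorem~\ref{thm:endo} over~$K$, the transfer~$\tau'$ of~$\tau$ to~$H_K$ has endo-class $\cl(\vartheta) = \cl(\vartheta')$. By~(K1) it contains~$\vartheta'$. Hence~(\ref{eq:Weyl}) also holds for~$\vartheta'$ and~$\tau'$, with another constant $b' > 0$. By~(J2) over~$K$, the two sums over~$M$ agree up to a sign that does not depend on~$\phi$.
\end{proof}

\begin{thm}\label{thm:levelzero}
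If $\fs_H = \JL(\fs_G)$ has endo-class~$\Theta$, then $\Lambda(\fs_G, \tk_G) = \Lambda(\fs_H, \tk_H)$.
\end{thm}
\begin{proof}
By theorem~\ref{thm:endo} both sides are defined. Call them~$\Lambda_G$ and~$\Lambda_H$. We expand the left hand side of~(\ref{eq:key}) by part~3 of lemma~\ref{lem:Lambda} and by~(\ref{eq:raise}), and obtain
\[
\sum_{\chi \in \omega_G\Lambda_G}c_\chi\,\chi(x) = C'\sum_{\chi \in \omega_H\Lambda_H}\chi(x)
\]
whenever $x = N\zeta$ for a regular $\zeta \in \mu_{K_a}$. By part~2 of lemma~\ref{lem:regular}, this covers every $x \in \bk^\times$. Distinct characters of~$\bk^\times$ are linearly independent and $C' \neq 0$, so the orbits~$\omega_G\Lambda_G$ and~$\omega_H\Lambda_H$ meet, and are therefore equal. Thus
\begin{equation}\label{eq:twist}
\Lambda_G = \omega\Lambda_H,
\end{equation}
where the character $\omega = \omega_G^{-1}\omega_H$ of~$\be^\times$ is the same for all pairs~$(\fs_G, \fs_H)$ of endo-class~$\Theta$.

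It remains to show that $\omega = 1$, and for this we may choose the pair. Let~$\kappa_0$ be the $\beta$-extension in~$\GL_\delta(F)$ compatible with~$\tk_H$. By~(K2) there is a supercuspidal representation~$\rho$ of~$\GL_\delta(F)$ such that $\bK_{\kappa_0}(\rho)$ is the trivial character of~$\be^\times$. Take $\fs_H = [\rho, n/\delta]$. Then $\Lambda_H = \{1\}$, and $\Lambda_G = \{\omega\}$ by~(\ref{eq:twist}). Let~$\pi$ be a discrete series representation in~$\fs_G$. By lemma~\ref{lem:match}, we can apply corollary~\ref{cor:compare} to the groups~$G$ and~$H$ themselves. Together with part~3 of lemma~\ref{lem:Lambda}, it gives
\[
c_\omega\,\omega(N_{\bk/\be}\zeta) = t(\pi, \zeta) = C\,t(\JL(\pi), \zeta) = (-1)^{n/\delta - 1}C \neq 0
\]
for all regular $\zeta \in \mu_K$. So $\omega \circ N_{\bk/\be}$ is constant on the regular elements, and it is trivial by part~1 of lemma~\ref{lem:regular}. As the norm is surjective, $\omega = 1$.
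\end{proof}

\begin{rk}\label{rk:choices}
The statement of theorem~\ref{B} presupposes that~$\Lambda$ does not depend on the simple character and stratum used to compute it. We have not used this fact, and the proof recovers it. Indeed, $G$ and~$H$ were compared only through the fields $E \subset K \subset K_a$ and the endo-classes of the interior lifts to them. These endo-classes are determined by~$\Theta_E$, which is totally ramified and so has only one lift to each unramified extension of~$E$. The argument therefore applies when different potential simple characters representing~$\Theta$ are used for the two groups, and either side of theorem~\ref{thm:levelzero} is independent of the choice made to define it.
\end{rk}

\end{document}
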